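\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp local wellposedness below $L^2$ for Schr\"odinger equations with nonlinearity $\ov u^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of Sobolev spaces in which
\[u_t-i\Delta u=\ov u^m,\qquad u(0)=u_0\in H^s(\T^n)\]
is locally wellposed, in all five cases where the scaling exponent is negative. Wellposedness holds if and only if
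\begin{itemize}
\item $s\ge-1$ for $\ov u^2$ on $\T$,
\item $s\ge-\frac25$ for $\ov u^3$ on $\T$,
\item $s\ge-\frac16$ for $\ov u^4$ on $\T$,
\item $s\ge-\frac23$ for $\ov u^2$ on $\T^2$,
\item $s\ge-\frac12$ for $\ov u^2$ on $\T^3$.
\end{itemize}
For $u^3$ and $\ov u^3$ on the real line the same method gives the optimal range $s>-\frac12$.
\end{abstract}

\section{Introduction and main results}

The study of the periodic problem
\begin{equation}\label{nls}
u_t-i\Delta u=\ov u^m,\qquad u(0)=u_0\in H^s(\T^n),\qquad \T=\R/2\pi\Z,
\end{equation}
with $s<0$ goes back to Kenig, Ponce and Vega \cite{KPV96}, who treated $(n,m)=(1,2)$ for $s>-\frac12$. The scaling exponent $s_c=\frac n2-\frac2{m-1}$ is negative for exactly four further pairs $(n,m)$. Gr\"unrock \cite[Theorem 1.1]{G00} obtained wellposedness below $L^2$ for all of them. He also showed that the underlying $X_{s,b}$-estimates fail below his exponents $-\frac13$ for $(1,3)$ and $-\frac12$ for $(2,2)$, and he suggested that $-\frac12$ might be reached for $(3,2)$.

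Later Liu \cite{L22} modified the spaces and reached $s>-\frac23$ for $m=2$, $n\le2$. In the opposite direction Kishimoto \cite[Theorem 1.1]{K19} proved norm inflation in the ranges listed below. To our knowledge these are the best earlier results, and they leave a gap in every case. The last column defines the exponent $s_*$, which we show to be the true threshold.
\[
\begin{array}{c|c|l|l|c}
(n,m)&s_c&\mbox{known wellposed}&\mbox{known illposed}&s_*\\ \hline
(1,2)&-3/2&s>-2/3\ \mbox{\cite{L22}}&s<-1&-1\\
(1,3)&-1/2&s>-1/3\ \mbox{\cite{G00}}&s\le-1/2&-2/5\\
(1,4)&-1/6&s>-1/6\ \mbox{\cite{G00}}&s<-1/6&-1/6\\
(2,2)&-1&s>-2/3\ \mbox{\cite{L22}}&s\le-1&-2/3\\
(3,2)&-1/2&s>-3/10\ \mbox{\cite{G00}}&s<-1/2&-1/2
\end{array}
\]

\begin{theorem}\label{main}
Let $(n,m)$ be one of these pairs and $s\ge s_*$. Then every element of $H^s(\T^n)$ lies in an open ball $\mathcal U$ for which there is a $T>0$ with the following properties. For smooth $u_0\in\mathcal U$ the smooth solution of (\ref{nls}) exists on $[-T,T]$, and $u_0\mapsto u$ extends uniquely to a Lipschitz continuous, real analytic map
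\[\mathcal U\to C^0([-T,T],H^s(\T^n)).\]
The functions $u$ so obtained solve (\ref{nls}), where $\ov u^m$ is the limit in the sense of distributions of $(\ov{P_{\le N}u})^m$. If $s>s_c$, any ball can serve as $\mathcal U$, so that $T$ depends only on $\|u_0\|_{H^s}$.
\end{theorem}

Here $P_{\le N}$ is a smooth cutoff to spatial frequencies $|\xi|\lesssim N$. Uniqueness is understood in the class of limits of smooth solutions. The estimates behind the theorem are Theorems \ref{t12}, \ref{t22} and \ref{tLp}. The range of $s$ cannot be enlarged:

\begin{theorem}\label{ill}
Let $s<s_*$. Then there are smooth solutions $u_j$ of (\ref{nls}) and times $t_j\to0$ with $\|u_j(0)\|_{H^s}\to0$ and $\|u_j(t_j)\|_{H^s}\to\infty$.
\end{theorem}

For three of the pairs this is Kishimoto's result. For $(1,3)$ and $(2,2)$ it is new and is proved in Example \ref{ex}. In these two cases $s_*=-\frac2{2m-1}$ comes from a resonance among $2m-1$ waves, although the nonlinearity itself has no resonances between nonzero frequencies.

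On the real line Gr\"unrock \cite[Theorem 1.2]{G00} obtained $s>-\frac5{12}$ for $u^3$ and $\ov u^3$, and $s>-\frac25$ for $u\ov u^2$. He asked whether these bounds can be lowered to $-\frac12$. We answer this for the first two nonlinearities and leave $u\ov u^2$ open.

\begin{theorem}\label{line}
For $u_t-i\partial_x^2u=u^3$ and $u_t-i\partial_x^2u=\ov u^3$ the statement of Theorem \ref{main} holds in $H^s(\R)$ for every $s>-\frac12$, smooth data being Schwartz functions.
\end{theorem}

This is again optimal, since norm inflation occurs for $s\le-\frac12$ by \cite{K19}. The proof is in section 6.

\medskip

The method is as follows. We decompose $u$ according to the size of $|\xi|+|\tau|^{1/2}$ and split each piece into a dispersive part, near $\tau=-|\xi|^2$, and an elliptic part. Dispersive parts have negative time frequencies, so that in a product they cannot cancel each other. Every dangerous interaction therefore has an elliptic factor of top frequency, and we measure the elliptic parts in a second norm designed for multiplication.

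Modified Bourgain spaces and the power series construction were used on the line by Bejenaru and Tao \cite{BT06} and by Kishimoto \cite{K08}. A splitting into low and high modulations with different weights appears in \cite{L22}, following Kishimoto. For $(1,3)$ we use the recent lossless Strichartz estimate of Deng, Fan, Guo, Guo and Luo \cite{DFGGL26}; only the endpoint $s=-\frac25$ depends on it. For $(2,2)$ we know of no such estimate, and section 3 supplies a substitute.

\section{Preparatory lemmas}

\subsection{Notation and linear estimates}

In the periodic estimates we always take $s=s_*$, and we put $\theta=(m-1)(s-s_c)\ge0$. We fix a dyadic number $\lambda\ge1$. The lifespan will be $\lambda^{-2}$, and implicit constants do not depend on $\lambda$. The letters $K,M,N$ denote dyadic numbers $\ge\lambda$, and $\epsilon>0$ is arbitrarily small.

Let $H$ be $H^s$ with the norm $\|(\lambda+|\xi|)^s\hat f\|_{\ell^2}$. Let $P_N$ be the spatial Littlewood--Paley projections, with $P_\lambda=P_{\le\lambda}$. We write $\|\cdot\|_p$ for the norm of $L^p(\R\times\T^n)$, and $\cS$ for the Schwartz class on $\R\times\T^n$. The \emph{spectrum} of $f\in\cS$ is the support of its space-time Fourier transform $\hat f(\xi,\tau)$. We put
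\[\cL=\partial_t-i\Delta,\qquad RF=(\cL+\lambda^2)^{-1}F=\int_{-\infty}^te^{(t-t')(i\Delta-\lambda^2)}F(t')\,dt'.\]

Let $Q_N=\{|\xi|\le N,\ |\tau|\le N^2\}$. We call $f$ \emph{$N$-localized} if its spectrum lies in $Q_{16N}$. Bernstein's inequality reads $\|f\|_q\lesssim N^{(n+2)(1/r-1/q)}\|f\|_r$ for $r\le q$ and spectrum in $Q_{CN}$. If $n+2s>0$ and the $f_j$ are $N$-localized with $\|f_j\|_{L^\infty_tL^2_x}\lesssim N^{-s}$, then $\|f_j\|_\infty\lesssim N^{n/2-s}$, and
\begin{equation}\label{energy}
N^{-2}\|f_1\cdots f_m\|_{L^\infty_tH}\lesssim N^{-2+\frac n2+s}\|f_1\cdots f_m\|_{L^\infty_tL^1_x}\lesssim N^{-2+(m-1)(\frac n2-s)}=N^{-\theta}.
\end{equation}

\begin{lemma}\label{str}
Let $\kappa(p)=\max(0,\frac n2-\frac{n+2}p)$. Assume that $\frac{2(n+2)}n<p\le\infty$, or that $n=1$ and $2<p<6$. If $g$ has frequencies $|\xi|\lesssim N$, then
\[\|e^{it\Delta}g\|_{L^p([0,1]\times\T^n)}\lesssim N^{\kappa(p)}\|g\|_{L^2}.\]
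\end{lemma}

The first case is due to Bourgain \cite{B93} for $n\le2$, and to Bourgain--Demeter \cite{BD15} and Killip--Vi\c san \cite{KV16} in general. The second is proved in \cite{DFGGL26}.

\begin{cor}\label{res}
Let $p<\infty$ and the dual exponent $r'$ of $r$ be as in Lemma \ref{str}. If $F$ has spatial frequencies $|\xi|\lesssim N$, then
\[\|RF\|_{L^\infty_tL^2_x}+\lambda\|RF\|_2+N^{-\kappa(p)}\|RF\|_p\lesssim\min\big(N^{\kappa(r')}\|F\|_r,\ \lambda^{-1}\|F\|_2\big).\]
\end{cor}

Proof: Let $I_j=\lambda^{-2}[j,j+1)$, and first let $F$ be supported in $I_j$. On $I_k$ the first and third norm obey the claimed bound with an extra factor $e^{-|k-j|}$. For $\|F\|_r$ this follows from Lemma \ref{str}, its dual, and the Christ--Kiselev lemma \cite{CK01}, which permits the restriction to $t'<t$ because $r<p$. For $\|F\|_2$ use Minkowski's inequality and $\|F\|_{L^1_tL^2_x}\le\lambda^{-1}\|F\|_2$. On $I_k$ the second norm is at most the first. Now sum over $j$ and $k$ by Young's inequality, using $r\le2\le p$. \qed

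We also need a Besov version of Bourgain's norm. Put $\tilde f(\xi,\mu)=\hat f(\xi,\mu-|\xi|^2)$ and $\omega=\lambda^2+|\tau+|\xi|^2|$, and let
\[\|f\|_X=\sum_{\Lambda\ge\lambda^2\ \mathrm{dyadic}}\Lambda^{1/2}\|\hat f\|_{L^2(\Lambda\le\omega<2\Lambda)}.\]
By Cauchy--Schwarz,
\begin{equation}\label{unit}
\int\|\tilde f(\cdot,\mu)\|_{\ell^2}\,d\mu\le\sum_{l\in\Z}\|\tilde f\|_{L^2(l\le\mu<l+1)}\lesssim\|f\|_X.
\end{equation}
Thus $f$ is a superposition of waves $e^{it\mu}e^{it\Delta}g_\mu$ with $\int\|g_\mu\|_{L^2}d\mu\lesssim\|f\|_X$.

\begin{lemma}\label{X}
\begin{itemize}
\item[i)] We have $\|f\|_{L^\infty_tL^2_x}+\lambda\|f\|_2+\|\omega^{1/2}\hat f\|_{L^2}\lesssim\|f\|_X$ and $\|RF\|_X\lesssim\lambda^{-1}\|F\|_2$. If $f$ has spectrum in $Q_{CN}$, then
\[\|f\|_X\lesssim N\|f\|_2,\qquad\|\cL f\|_2\lesssim N\|\omega^{1/2}\hat f\|_{L^2},\qquad\|\hat f\|_{L^1}\lesssim N^{n/2}\|f\|_X.\]
\item[ii)] For $n=1$ we have $\|f\|_4\lesssim\lambda^{-1/4}\|\omega^{1/2}\hat f\|_{L^2}$ and $\|RF\|_X\lesssim\lambda^{-1/4}\|F\|_{4/3}$.
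\item[iii)] For $n=2$ and functions with spatial frequencies $\lesssim N$,
\[\|fe^{it\Delta}g\|_2\lesssim N^\epsilon\|f\|_X\|g\|_{L^2},\qquad\|f_1f_2\|_2\lesssim N^\epsilon\|f_1\|_X\|f_2\|_X.\]
\end{itemize}
\end{lemma}

Proof: Part i) follows from the definition and (\ref{unit}). Part ii) follows from Bourgain's estimate $\|f\|_4\lesssim\|(1+|\tau+\xi^2|)^{3/8}\hat f\|_{L^2}$ (see \cite{B93}) and its dual.

For iii) we may assume by (\ref{unit}) that $\tilde f$ lives on a unit interval in $\mu$. The transform of $fe^{it\Delta}g$ is $\sum_\eta\hat g(\eta)\hat f(\xi-\eta,\tau+|\eta|^2)$. In this sum the integer $|2\eta-\xi|^2\lesssim N^2$ takes $O(1)$ values, so there are $O(N^\epsilon)$ terms by the divisor bound. Cauchy--Schwarz gives the first estimate, and superposition gives the second. \qed

\subsection{Reduction to three estimates}

Take a smooth $\varphi$, equal to $1$ on $Q_1$ and supported in $Q_2$. Let $S_N$ have the symbol $\varphi(\xi/N,\tau/N^2)$, with the convention that $S$ vanishes for indices below $\lambda$. Put $\Pi_N=S_N-S_{N/2}$. Take $\chi\in C_c^\infty((-2,-\frac12))$ equal to $1$ near $-1$. The dispersive and the elliptic projections are
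\[D_\lambda=0,\qquad D_N=\chi(\tau/|\xi|^2)\Pi_N\quad(N>\lambda),\qquad E_N=\Pi_N-D_N.\]
On the support of the symbol of $D_N$ we have $\tau\le-N^2/8$ and $N/4\le|\xi|\le2N$. On that of $E_N$ we have $\omega\sim N^2$.

Let $\cK$ stand for any space-time convolution whose kernel has $L^1$-norm $O(1)$. Such operators are bounded for every translation invariant continuous seminorm on $\cS$. Parabolic rescaling of the symbols shows that $S_N$ and $\Pi_N$ are of this type, and that
\begin{equation}\label{ker}
D_N=\cK\Pi_N,\qquad E_N=\cK\Pi_N,\qquad RE_N=N^{-2}\cK\Pi_N.
\end{equation}

In each case we shall choose a number $\delta\ge0$ and translation invariant continuous seminorms $B_N$ and $W_N$ on $\cS$. Each $B_N$ will be a finite sum of terms $N^{-a}\|\cdot\|$, with $a>0$ and a norm independent of $N$. We set
\[\|u\|_B^2=\sum_N\|\Pi_Nu\|_{B_N}^2,\qquad\|u\|_W^2=\sum_N\|E_Nu\|_{W_N}^2.\]
A \emph{truncation} of $u$ at level $N$ is a sum $f=\sum_{K\le N}\Pi_K'u$ with $\Pi'_K\in\{0,D_K,E_K,\Pi_K\}$. With the smallest of the exponents $a$ it satisfies
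\begin{equation}\label{env}
\|f\|_{B_N}\lesssim c_N(u):=\sum_{K\le N}(K/N)^a\|\Pi_Ku\|_{B_K},\qquad\sum_Nc_N(u)^2\lesssim\|u\|_B^2.
\end{equation}

A \emph{main term} at level $N$ is a product $f_1\cdots f_m$ of truncations of $u_1,\dots,u_m$ at level $N$, such that $f_1=D_Nu_1$ and the spectrum of the product lies in $\{\tau\le-N^2/16\}$. Its conjugate $G$ has spectrum where $\tau+|\xi|^2\sim N^2$. Hence
\begin{equation}\label{nonres}
RG=N^{-2}\cK G.
\end{equation}
The three estimates to be proved are the following.
\begin{itemize}
\item[(A)] If $G=\ov{f_1\cdots f_m}$ for a main term at level $N$, and $M\sim N$, then
\[\|RG\|_{L^\infty_tH}+\|RG\|_{B_N}\lesssim\lambda^{-\delta}\prod_{j=1}^m\|f_j\|_{B_N},\qquad
\|E_MRG\|_{W_M}\lesssim\|f_1\|_{B_N}\prod_{j=2}^m\|u_j\|_B.\]
\item[(B)] If $w,f_2,\dots,f_m$ are $N$-localized and $F=\ov{wf_2\cdots f_m}$, then
\[\|RF\|_{L^\infty_tH}+\|RF\|_B+\|RF\|_W\lesssim\lambda^{-2\delta}\|w\|_{W_N}\prod_{j=2}^m\|f_j\|_{B_N}.\]
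\item[(C)] If $F$ and $w$ are $N$-localized, then
\[\|RF\|_{B_N}\lesssim\lambda^{-1}N^s\|F\|_2,\qquad\|w\|_{W_N}\lesssim\lambda^{-1}N^{2+s}\|w\|_2.\]
\end{itemize}
By (\ref{env}), a bound by $\prod_j\|f_j\|_{B_N}$ is sufficient for the second part of (A).

\begin{prop}\label{red}
Assume (A), (B) and (C) for some $s\in[s_c,0)$, with $\delta>0$ if $s>s_c$. Then the statement of Theorem \ref{main} holds in $H^{s'}$ for every $s'\ge s$.
\end{prop}

Proof: 1. Put $\|u\|_Z=\|u\|_{L^\infty_tH}+\|u\|_B+\lambda^{-\delta}\|u\|_W$. We claim that on $\cS$
\begin{equation}\label{Z}
\|RF\|_Z\lesssim\lambda^{-1}\|F\|_{L^2_tH},\qquad\|R(\ov{u_1\cdots u_m})\|_Z\lesssim\lambda^{-\delta}\prod_j\|u_j\|_Z.
\end{equation}
In the first estimate the $L^\infty_tH$-part is Cauchy--Schwarz in time. The other parts follow from (C), (\ref{ker}) and $\sum_NN^{2s}\|\Pi_NF\|_2^2\lesssim\|F\|^2_{L^2_tH}$, which holds because $s<0$.

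For the second estimate write
\[u_1\cdots u_m=\sum_N\sum_{i=1}^m\Pi_Nu_i\prod_{j<i}S_{N/2}u_j\prod_{j>i}S_Nu_j.\]
From every factor split off its elliptic pieces $E_Ku_j$ with $N/8\le K\le N$, and expand. What remains of the $i$-th factor is $D_Nu_i$. What remains of any other factor has $\tau\le N^2/64$ on its spectrum. Since $m\le4$, the product of these remainders is a main term, up to the order of the factors.

By (A) and (\ref{env}) the contributions of the main terms are absolutely summable in $L^\infty_tH$ and in $B$. A main term at level $N$ is annihilated by $\Pi_M$ unless $M\sim N$, so for $W$ the square summability provided by (A) is enough.

Each of the other $O(1)$ terms at level $N$ has a factor $E_Ku_l$ with $N/8\le K\le N$, and its remaining factors are $K$-localized truncations. By (B) these terms contribute at most a constant times
\[\lambda^{-2\delta}\sum_l\sum_{K\sim N}\|E_Ku_l\|_{W_K}\prod_{j\ne l}c_N(u_j)\lesssim\lambda^{-\delta}\prod_j\|u_j\|_Z.\]

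2. Take $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-2,2]$, put $T=\lambda^{-2}$, and let
\[V(f,g)=\psi(\lambda^2t)\Big(e^{it\Delta}f+\lambda^2\int_0^te^{i(t-t')\Delta}g(t')\,dt'\Big).\]
The first estimate in (\ref{Z}), applied to $F=(\cL+\lambda^2)V$, gives $\|V\|_Z\lesssim\|f\|_H+\|g\|_{L^\infty_tH}$. Hence $\mathcal IF=RF+V(-RF(0),RF)$ satisfies $\|\mathcal IF\|_Z\lesssim\|RF\|_Z$. Moreover $\mathcal IF(0)=0$, and $\cL\mathcal IF=F$ on $[-T,T]$.

We solve $u=V(u_0,0)+\mathcal I(\ov u^m)$ by the series $u=\sum_kU_k(u_0,\dots,u_0)$. Here the real $k$-linear maps $U_k$ are given by
\[U_1=V(\cdot,0),\qquad U_k=\sum_{k_1+\dots+k_m=k}\mathcal I(\ov{U_{k_1}\cdots U_{k_m}}).\]
Each $U_k$ is a sum of at most $C^k$ terms, with $\frac{k-1}{m-1}$ operators $\mathcal I$ in each. So
\begin{equation}\label{series}
\|U_k(g_1,\dots,g_k)\|_Z\lesssim\beta^{k-1}\prod_j\|g_j\|_H,\qquad\beta=C\lambda^{-\delta/(m-1)}.
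\end{equation}
If $\beta\|u_0\|_H\le\frac12$, the series converges to a fixed point in the completion of $(\cS,\|\cdot\|_Z)$. The operators $P_{\le N}$ are uniformly bounded there and tend strongly to the identity. So the Duhamel integral of $(\ov{P_{\le N}u})^m$ tends to $u-e^{it\Delta}u_0$ in $C^0([-T,T],H)$, and the equation holds in the stated sense.

3. Let $s'=s+l+\alpha$ with an integer $l\ge0$ and $0\le\alpha<1$. For fixed $\lambda$ the $H^{s'}$-norm is equivalent to
\[\sum_{|\gamma|\le l}\Big[\|\partial^\gamma g\|_H+\Big(\int_{\R^n}\|\partial^\gamma g(\cdot+y)-\partial^\gamma g\|_H^2\,\frac{dy}{|y|^{n+2\alpha}}\Big)^{1/2}\Big],\]
where the integral is omitted if $\alpha=0$. The maps $U_k$ commute with spatial translations. Hence the derivatives and the difference distribute over their arguments, which gives $O(k^{l+1})$ terms with at most $l+1$ affected arguments each.

Given $A>0$, equip $H^{s'}$ with the equivalent norm $\max(2\beta\|g\|_H,\|g\|_{H^{s'}}/A)$. By (\ref{series}), the norm of $U_k$ as a multilinear map into $C^0([-T,T],H^{s'})$ is at most $C(\lambda,A,s')k^{l+1}2^{-k}$. So the series is real analytic and Lipschitz on the unit ball of this norm. As $s'$ and $A$ are arbitrary, smooth data with $\beta\|u_0\|_H\le\frac12$ give smooth solutions on $[-T,T]$.

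It remains to choose $\lambda$. We have $\beta\|u_0\|_H\lesssim\lambda^{-\delta/(m-1)+s-\min(s',0)}\|u_0\|_{H^{s'}}$, and the exponent is negative if $s'>s_c$. If $s'=s=s_c$, we use that $\|\phi\|_H\to0$ as $\lambda\to\infty$ for each fixed $\phi\in H^s$, while $\|u_0-\phi\|_H\le\|u_0-\phi\|_{H^s}$. \qed

In sections 4 and 5 we take $\delta=\frac1{130}$ if $s_*>s_c$, and $\delta=0$ otherwise.

\section{A trilinear estimate on the twodimensional torus}

The loss $N^\epsilon$ in Lemma \ref{X} iii) is not affordable when three waves of high frequency produce a low one. We prove an estimate whose loss depends only on the output. The tool is the Szemer\'edi--Trotter theorem \cite{ST83}: between $n_1$ lines and $n_2$ points in the plane there are $O((n_1n_2)^{2/3}+n_1+n_2)$ incidences. Herr and Kwak \cite{HK24} used this theorem for the sharp $L^4$-estimate on $\T^2$.

Let $a_1,a_2,a_3\ge0$ be functions on $\Z^2$ with $\|a_j\|_{\ell^2}\le1$. For $\xi\in\Z^2$ and $k\in\Z$ put
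\begin{align*}
\Gamma(\xi,k)&=\sum_{\eta\cdot\zeta=k}a_1(\xi+\eta)\,a_2(\xi+\eta+\zeta)\,a_3(\xi+\zeta),\\
\sigma(\xi,k)&=\sum_{\eta\cdot\zeta=k}a_1(\xi+\eta)^2a_3(\xi+\zeta)^2\le1.
\end{align*}

\begin{lemma}\label{st}
We have $\Gamma(\xi,k)\lesssim\sigma(\xi,k)^{1/4}+\|a_2\|_{\ell^\infty}$. In particular $\Gamma\lesssim1$.
\end{lemma}

For $k=0$ the bound $\Gamma\lesssim1$ is the trilinear $L^3$-estimate of Liu and Oh \cite{LO22}.

\medskip

Proof: We may assume $\xi=0$ and $\sigma>0$. Put $h=\sigma^{-3/4}\ge1$. Terms with $\eta=0$ occur only for $k=0$, and then their sum is at most $a_1(0)\|a_3\|_{\ell^2}\le\sigma^{1/2}$. The same holds for $\zeta=0$. The terms with $a_2\le ha_1a_3$ add up to at most $h\sigma=\sigma^{1/4}$.

By symmetry it remains to sum the nonzero terms with $\eta\ne0$, $a_3\le a_1$ and $a_1a_3<a_2/h$. For such a term choose $\beta\in2^{\Z}$ with $\beta\le a_2<2\beta$, and then the largest $\alpha\in2^{\Z}$ with $\alpha^2\le\min(a_1^2,\beta/h)$. The term is then at most $16\alpha^2\beta$.

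The point $z=\eta+\zeta$ lies on the line $z\cdot\eta=|\eta|^2+k$. A given line arises from at most two vectors $\eta$: for $\eta=te$ with a unit normal $e$, its equation is $z\cdot e=t+k/t$. Let $n_1(\alpha)=\#\{a_1\ge\alpha\}$ and $n_2(\beta)=\#\{a_2\ge\beta\}$. By Szemer\'edi--Trotter, $O((n_1n_2)^{2/3}+n_1+n_2)$ terms belong to a given pair $(\alpha,\beta)$.

The sequences $x_\alpha=\alpha^2n_1(\alpha)$ and $y_\beta=\beta^2n_2(\beta)$ have sums $O(1)$. Our sum is bounded by a constant times
\[\sum_{\alpha^2/\beta\le1/h,\ \beta\le\|a_2\|_{\ell^\infty}}\Big[\Big(\frac{\alpha^2}\beta\Big)^{1/3}(x_\alpha y_\beta)^{2/3}+\beta x_\alpha+\frac{\alpha^2}\beta y_\beta\Big].\]
For a fixed value of $\alpha^2/\beta$ we have $\sum(x_\alpha y_\beta)^{2/3}\lesssim\sum(x_\alpha y_\beta)^{1/2}\lesssim1$. So the total is $O(h^{-1/3}+\|a_2\|_{\ell^\infty}+h^{-1})$, and $h^{-1/3}=\sigma^{1/4}$. \qed

\begin{lemma}\label{gam}
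For every disc $\mathcal D$ of radius $r\ge1$, and for all $k$ and $\xi$,
\[\|\Gamma(\cdot,k)\|_{\ell^2(\mathcal D)}\lesssim r^{1/2+\epsilon},\qquad\|\Gamma(\xi,\cdot)\|_{\ell^{10}}\lesssim1.\]
\end{lemma}

Proof: Let $\Gamma_z$ denote $\Gamma$ with $a_2$ replaced by the indicator function of the point $z$. Cauchy--Schwarz gives $\sum_k\Gamma_z(\xi,k)\le1$. We also have $\|\Gamma_z(\cdot,k)\|_{\ell^2}\lesssim1$, because
\[\sum_\xi b(\xi)\Gamma_z(\xi,k)=\sum_{\eta\cdot\zeta=k}a_1(z-\zeta)\,b(z-\eta-\zeta)\,a_3(z-\eta)\]
is again of the form treated in Lemma \ref{st}. For $0<t\le1$ we split $a_2$ at height $t$ and obtain
\begin{equation}\label{split}
\Gamma\lesssim\sigma^{1/4}+t+\sum_{a_2(z)>t}a_2(z)\Gamma_z,\qquad\sum_{a_2(z)>t}a_2(z)\le\frac1t.
\end{equation}

For fixed $\xi_1=\xi+\eta$ and $\xi_3=\xi+\zeta$, the condition $\eta\cdot\zeta=k$ confines $\xi$ to the circle $|2\xi-\xi_1-\xi_3|^2=|\xi_1-\xi_3|^2+4k$. This circle has $O(r^\epsilon)$ lattice points in $\mathcal D$. Indeed, if it has three, then they span a triangle of area at least $\frac12$, so its radius is at most $4r^3$ and the divisor bound applies. Hence $\sum_{\xi\in\mathcal D}\sigma(\xi,k)\lesssim r^\epsilon$. Now (\ref{split}) and H\"older's inequality give
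\[\|\Gamma(\cdot,k)\|_{\ell^2(\mathcal D)}\lesssim r^{1/2+\epsilon}+tr+t^{-1},\]
and we take $t=r^{-1/2}$.

Since $\sum_k\sigma(\xi,k)\le1$, (\ref{split}) also shows $\#\{k:\Gamma(\xi,k)>Ct\}\le t^{-4}+t^{-2}$. Together with $\Gamma\lesssim1$ this gives the second bound. \qed

We record this in terms of the following norm, where $\mathcal D$ runs over all discs of radius $r\ge1$:
\[\|F\|_Y=\sup_{\mu,\mathcal D}r^{-3/5}\|\tilde F(\cdot,\mu)\|_{\ell^2(\mathcal D)}+\sup_\xi\|\tilde F(\xi,\cdot)\|_{L^{10}}.\]

\begin{cor}\label{tri}
On $\R\times\T^2$ we have $\|f_1\ov{f_2}f_3\|_Y\lesssim\prod_{j=1}^3\|f_j\|_X$.
\end{cor}

Proof: By (\ref{unit}) we may assume that $\tilde f_j$ lives on $l_j\le\mu_j<l_j+1$ and has $L^2$-norm $1$. Put $a_j(\xi)=\|\tilde f_j(\xi,\cdot)\|_{L^2}$. The input frequencies $\xi+\eta$, $\xi+\eta+\zeta$, $\xi+\zeta$ contribute to $F=f_1\ov{f_2}f_3$ at $\xi$ and $\mu=2\eta\cdot\zeta+\mu_1-\mu_2+\mu_3$. Therefore
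\[|\tilde F(\xi,\mu)|\lesssim\sum_{k:\ |\mu-2k-l_1+l_2-l_3|\le2}\Gamma(\xi,k),\]
and Lemma \ref{gam} applies. \qed

\section{Estimates on the quadratic nonlinearity in one and two dimensions}

In this section $\|f\|_{B_N}=N^s\|f\|_X$. The first part of (C) is then contained in Lemma \ref{X} i).

\begin{theorem}\label{t12}
Let $(n,m)=(1,2)$ and $s=-1$. Then (A), (B) and (C) hold with
\[\|w\|_{W_N}=\inf\big\{N\|g\|_{4/3}+\|h\|_2:\ \ov w=g+N^{-2}(\cL+\lambda N)h,\ \ g,h\in\cS\big\}.\]
\end{theorem}

Proof: For (C) take $g=0$. Below we use Lemma \ref{X} i), ii) and the embedding $\|\cdot\|_H\lesssim\lambda^{-1/2}\|\cdot\|_{L^1_x}$.

(A) By (\ref{nonres}),
\[\|RG\|_{L^\infty_tH}+\|RG\|_{B_N}\lesssim N^{-2}\big(\lambda^{-1/2}\|G\|_{L^\infty_tL^1_x}+\|G\|_2\big)\lesssim\lambda^{-1/2}\|f_1\|_{B_N}\|f_2\|_{B_N}.\]
For the second part assume $\|f_1\|_X\le N$ and $\|u_2\|_B\le1$. Write $f_2=f^D+f^E$, collecting the dispersive and the elliptic pieces. Since $\omega\sim K^2$ on the spectrum of $E_Ku_2$, almost orthogonality gives $\|f^E\|_2\lesssim1$. Hence $\|f_1f^E\|_{4/3}\lesssim N$.

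Since $|\xi|\sim K$ on the spectrum of $D_Ku_j$, we can write $f_1=\partial_x\Phi_1$ and $f^D=\partial_x\Phi_2$ with $\|\omega^{1/2}\hat\Phi_j\|_{L^2}\lesssim1$. Thus $\|\Phi_j\|_4\lesssim1$ and $\|\cL\Phi_j\|_2\lesssim N$. The identity
\[2i\,\partial_x\Phi_1\,\partial_x\Phi_2=\Phi_2\cL\Phi_1+\Phi_1\cL\Phi_2-\cL(\Phi_1\Phi_2)\]
now shows that $\ov G=g+\cL h$ with $\|g\|_{4/3}\lesssim N$ and $\|h\|_2\lesssim1$. As $\cL(\cL+\lambda M)^{-1}$ is a contraction on $L^2$, we get $\|G\|_{W_M}\lesssim N^2$. By (\ref{ker}), $\|E_MRG\|_{W_M}\lesssim1$.

(B) Let $F=\ov{wf}$ with $\|w\|_{W_N}\le1$ and $\|f\|_X\le N$. Choose $g$ and $h$ as in the definition of $W_N$. After applying $S_{16N}$ we may assume that their spectra lie in $Q_{32N}$. The identity
\[\ov f\,\cL h=\cL(h\ov f)-h\,\ov{\cL f}+2i\,\partial_x(h\,\partial_x\ov f)\]
gives $F=F_1+\partial_xF_2+\lambda F_3+(\cL+\lambda^2)F_4$, where
\[F_1=g\ov f-\frac{h\,\ov{\cL f}}{N^2},\qquad F_2=\frac{2ih\,\partial_x\ov f}{N^2},\qquad F_3=\frac{(N-\lambda)h\ov f}{N^2},\qquad F_4=\frac{h\ov f}{N^2}.\]
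We have $\|f\|_4\lesssim\lambda^{-1/4}N$, $\|\cL f\|_2\lesssim N^2$ and, by Bernstein's inequality in time, $\|h\|_{L^\infty_tL^2_x}\lesssim N$. It follows that
\[\|F_1\|_1+\|F_4\|_{L^\infty_tL^1_x}\lesssim1,\qquad\|F_2\|_{4/3}+\|F_3\|_{4/3}+N\|F_4\|_{4/3}\lesssim\lambda^{-1/4}.\]
Hence
\[\|RF\|_{L^\infty_tH}\lesssim\|F_1\|_{L^1_tH}+\|RF_2\|_X+\|RF_3\|_X+\|F_4\|_{L^\infty_tH}\lesssim\lambda^{-1/4}.\]
By Lemma \ref{X} ii) and (\ref{ker}), both $\|R\Pi_MF\|_{B_M}$ and $\|RE_MF\|_{W_M}$ are bounded by a constant times $d_M=M^{-1}\|\Pi_MF\|_{4/3}$. This number vanishes unless $M\lesssim N$, and
\[d_M\lesssim M^{-1/4}\|F_1\|_1+\sum_{K\lesssim M}\frac KM\|P_KF_2\|_{4/3}+\frac\lambda M\|F_3\|_{4/3}+M\|F_4\|_{4/3}.\]
The Littlewood--Paley inequality gives $\sum_K\|P_KF_2\|_{4/3}^2\lesssim\|F_2\|_{4/3}^2$. So $(d_M)$ has $\ell^2$-norm $O(\lambda^{-1/4})$. \qed

\begin{theorem}\label{t22}
Let $(n,m)=(2,2)$ and $s=-\frac23$. Then (A), (B) and (C) hold with
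\[\|w\|_{W_N}=\sup\big\{\|\ov{wf}\|_Y:\ f\ \mbox{$N$-localized},\ \|f\|_X\le N^{2/3}\big\}.\]
\end{theorem}

Proof: Let $w$ be $N$-localized, let $f$ be as in the supremum, and put $F=\ov{wf}$. Duality and Lemma \ref{X} iii) give $\|\tilde F(\cdot,\mu)\|_{\ell^2}\lesssim N^{2/3+\epsilon}\|w\|_2$ for every $\mu$. If $|\hat F|\lesssim\alpha$, then on a disc of radius $r$ this norm is also $O(r\alpha)$. Since $|\mu|\lesssim N^2$ on the support of $\tilde F$, we obtain
\begin{equation}\label{inter}
\|\ov{wf}\|_Y\lesssim\alpha^{3/5}\big(N^{2/3+\epsilon}\|w\|_2\big)^{2/5}+N^{1/5}\alpha.
\end{equation}
By Lemma \ref{X} i) we may take $\alpha=\lambda^{-1}N^{2/3}\|w\|_2$ or $\alpha=N^{5/3}\|\hat w\|_{L^\infty}$.

(C) Let $\|w\|_2=\lambda N^{-4/3}\le N^{-1/3}$. Then we may take $\alpha=N^{-2/3}$, and (\ref{inter}) is $O(1)$.

(A) By (\ref{nonres}), (\ref{energy}) and Lemma \ref{X} i), iii), the first part holds with the factor $N^{-1/3+\epsilon}$. By (\ref{ker}), $\ov{(E_MRG)f}$ is $M^{-2}$ times an integral, against an $L^1$-kernel, of products of $\ov f$ with translates of $f_1$ and $f_2$. Corollary \ref{tri} therefore gives
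\[\|E_MRG\|_{W_M}\lesssim N^{-2}(N^{2/3})^3\|f_1\|_{B_N}\|f_2\|_{B_N}=\|f_1\|_{B_N}\|f_2\|_{B_N}.\]

(B) By the definition of $W_N$ we may assume $\|F\|_Y\le1$. Each dyadic $\Lambda\lesssim M^2$ contributes $O(M^{3/5})$ to $\|R\Pi_MF\|_X$. So $\|R\Pi_MF\|_{B_M}\lesssim M^{-1/15+\epsilon}$.

The function $w'=RE_MF$ satisfies $|\widehat{w'}|\lesssim M^{-2}$ and $\|w'\|_2\lesssim M^{-2/5}$. Hence (\ref{inter}), with $\alpha=M^{-1/3}$, gives $\|w'\|_{W_M}\lesssim M^{-7/75+\epsilon}$.

Finally we decompose into the regions $\lambda+|\xi|\sim M$, $\omega\sim\Lambda$, and use both parts of the $Y$-norm:
\[\|RF\|_{L^\infty_tH}\lesssim\Big\|(\lambda+|\xi|)^{-2/3}\int\frac{|\hat F|}\omega\,d\tau\Big\|_{\ell^2}\lesssim\sum_{M,\Lambda}M^{-2/3}\min\big(M^{3/5},M\Lambda^{-1/10}\big).\]
After summation all three norms are $O(\lambda^{-1/15+\epsilon})$. \qed

\section{Estimates in the remaining periodic cases, and a counterexample}

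Here Lebesgue norms are sufficient. With $p$ from the table below, put
\[\rho=\kappa(p)-s,\qquad r=\frac p{2m-1},\qquad\nu=s+\kappa(r'),\qquad\gamma=2-(2m-1)\rho,\]
and $\nu'=\frac{(m-1)(n+2)}p-m\rho$. The values are
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
(n,m)&s&p&r'&\rho&\gamma&\nu&\nu'&\theta\\ \hline
(1,3)&-2/5&26/5&26&2/5&0&-1/65&-3/65&1/5\\
(1,4)&-1/6&7&\infty&5/21&1/3&1/3&1/3&0\\
(3,2)&-1/2&7/2&7&4/7&2/7&2/7&2/7&0
\end{array}
\]
In each row Corollary \ref{res} applies to $p$ and $r$, and
\begin{equation}\label{num}
\nu'\le\nu,\qquad\gamma\le\theta+\nu,\qquad N^{-\gamma}\sum_{\lambda\le M\lesssim N}M^\nu\lesssim\lambda^{-2\delta}.
\end{equation}

\begin{theorem}\label{tLp}
In these three cases (A), (B) and (C) hold with
\begin{align*}
\|f\|_{B_N}&=N^s\big(\|f\|_{L^\infty_tL^2_x}+\lambda\|f\|_2\big)+N^{-\rho}\|f\|_p,\\
\|w\|_{W_N}&=\inf_{w=g+h}\big(N^{2-m\rho}\|g\|_{p/m}+\lambda^{-1}N^{2+s}\|h\|_2\big).
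\end{align*}
\end{theorem}

Proof: (C) follows from Corollary \ref{res} and the choice $g=0$. From now on let $\|f_j\|_{B_N}\le1$, so that $\|f_j\|_\infty\lesssim N^{n/2-s}$.

(A) We use (\ref{nonres}). Estimating one factor in $B_N$ and the others in $L^\infty$ gives $\|RG\|_{B_N}\lesssim N^{-\theta}$. By (\ref{energy}) the same bound holds in $L^\infty_tH$. H\"older's inequality gives $\|E_MRG\|_{p/m}\lesssim N^{m\rho-2}$, which is the second part.

(B) Let $\|w\|_{W_N}\le1$, and choose a corresponding decomposition $w=g+h$ with spectra in $Q_{32N}$. By H\"older's inequality,
\[\|gf_2\cdots f_m\|_r\lesssim N^{m\rho-2+(m-1)\rho}=N^{-\gamma}.\]
By Bernstein's inequality and $\frac{n+2}{r'}=\frac n2+s-\nu$,
\[\|hf_2\cdots f_m\|_r\lesssim N^{\frac n2+s-\nu}\|h\|_2\|f_2\|_2\prod_{j\ge3}\|f_j\|_\infty\lesssim N^{-\theta-\nu}.\]
So $\|F\|_r\lesssim N^{-\gamma}$. Corollary \ref{res} yields
\[\|RP_MF\|_{L^\infty_tH}+\|R\Pi_MF\|_{B_M}\lesssim M^\nu\|F\|_r,\]
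while (\ref{ker}) and Bernstein's inequality yield
\[\|RE_MF\|_{W_M}\lesssim M^{-m\rho}\|\Pi_MF\|_{p/m}\lesssim M^{\nu'}\|F\|_r.\]
Only $M\lesssim N$ occur, and we sum by (\ref{num}). \qed

Together with Proposition \ref{red} and section 4, this proves Theorem \ref{main}.

\medskip

\emph{Remark:} For $(1,3)$ Bourgain's classical estimate \cite{B93} gives Lemma \ref{str} with $\epsilon$ in place of $\kappa(26/5)=0$. The above proof then works for $s=-\frac25+\epsilon$ and a smaller $\delta>0$. So the range $s>-\frac25$ does not depend on \cite{DFGGL26}.

\medskip

Next we prove the two new cases of Theorem \ref{ill}. We combine a normal form in the sense of Shatah \cite{Sh85} with the resonant creation of a zero mode. The latter mechanism was used for other nonlinearities in \cite{CK17} and \cite{K19}.

\begin{example}\label{ex}
Let $(n,m)=(1,3)$ or $(2,2)$. There are smooth solutions $u_j$ of (\ref{nls}) and times $t_j\to0$ such that $u_j(0)\to0$ in $H^s$ for all $s<s_*=-\frac2{2m-1}$, while the modulus of the mean value of $u_j(t_j)$ tends to infinity.
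\end{example}

Proof: Let $\|\cdot\|$ be the norm of the Wiener algebra, the $\ell^1$-norm of the Fourier coefficients. A smooth solution persists as long as this norm stays bounded. Define a bounded symmetric $m$-linear map on this algebra by
\[\mathcal N(e^{i\xi_1x},\dots,e^{i\xi_mx})=\frac{e^{i(\xi_1+\dots+\xi_m)x}}{|\xi_1+\dots+\xi_m|^2+|\xi_1|^2+\dots+|\xi_m|^2},\]
with the value $0$ if all $\xi_l$ vanish. Let $U$ be a smooth solution with mean value $z(t)$. Using $\ov U_t=-i\Delta\ov U+U^m$, we find that $V=U+i\mathcal N(\ov U,\dots,\ov U)$ satisfies
\begin{equation}\label{nf}
\cL V=\ov z^m+im\,\mathcal N(U^m,\ov U,\dots,\ov U).
\end{equation}

In the two cases take, respectively,
\[\phi=e^{ix}+e^{3ix}+e^{4ix},\qquad\phi=e^{ix_1}+e^{ix_2}+e^{i(x_1+x_2)},\]
and put $\Phi=e^{it\Delta}\phi$. The spatial mean of $\mathcal N(\Phi^m,\ov\Phi,\dots,\ov\Phi)$ is a trigonometric polynomial in $t$ with nonnegative coefficients. Its constant term $p_0$ is positive. In the first case this is because $1+1+4=3+3$ and $1^2+1^2+4^2=3^2+3^2$. In the second it is because $|e_1|^2+|e_2|^2=|e_1+e_2|^2$.

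Let $U(0)=a\phi$ with a small $a>0$. Put $b=a^{2-1/m}$, so that $b^m=a^{2m-1}$ and $a^m\ll b\ll a$. As long as $\|U-a\Phi\|\le b$, we have $\|U\|\lesssim a$ and $|z|\le b$, and then (\ref{nf}) gives
\[\|U(t)-a\Phi(t)\|\le C(a^m+tb^m).\]
Let $c>0$ be a small constant and $T_a=cb^{1-m}$. By continuity, for small $a$ the solution exists on $[0,T_a]$ and satisfies $|z|\le\|U-a\Phi\|\le2Ccb$ there.

Now take the mean of (\ref{nf}) and integrate. Replacing $U$ by $a\Phi$ in the last term costs $O(T_aa^{2m-2}b)=o(b)$. Also $V-U=O(a^m)=o(b)$. So
\[|z(T_a)|\ge\big(mp_0-(2Cc)^m\big)cb-o(b)\gtrsim b\qquad(a\to0).\]

Finally put $\alpha=\frac2{m-1}$, $a=j^{-\alpha-s_*}\log j$ and $u_j(t,x)=j^\alpha U(j^2t,jx)$. This is again a periodic solution. Since $\alpha+s_*=\frac{\alpha m}{2m-1}$, we have $a\to0$ and $j^\alpha b=(\log j)^{2-1/m}$. Therefore
\[\|u_j(0)\|_{H^s}\sim j^{s-s_*}\log j\to0,\qquad t_j:=j^{-2}T_a=c(j^\alpha b)^{1-m}\to0,\]
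and the mean of $u_j(t_j)$ has modulus $\gtrsim j^\alpha b\to\infty$. \qed

\section{Estimates on cubic nonlinearities in the nonperiodic case}

We now replace $\T^n$ by $\R$, let $m=3$, and fix $-\frac12<s<0$. Thus $\theta=2s+1>0$. Write $F^\sharp=F$ for the nonlinearity $u^3$ and $F^\sharp=\ov F$ for $\ov u^3$.

Lemma \ref{X} i) and (\ref{energy})--(\ref{env}) remain valid. So does Proposition \ref{red}, if in (A) and (B) we put $G=(f_1f_2f_3)^\sharp$ and $F=(wf_2f_3)^\sharp$. Indeed, its proof uses neither periodicity nor (\ref{nonres}).

By superposition, the $L^6$-Strichartz estimate and the bilinear estimate for free waves (cf. \cite[Lemma 2.4]{G00}) give
\begin{equation}\label{bil}
\|f\|_6\lesssim\|f\|_X,\qquad\|f_1f_2\|_2\lesssim d^{-1/2}\|f_1\|_X\|f_2\|_X,
\end{equation}
where $d$ is the distance between the spatial frequency supports of $f_1$ and $f_2$. If $F$ has spectrum in $Q_{CN}$, only $O(\log2N)$ values of $\Lambda$ occur in $\|RF\|_X$. Hence, by duality,
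\begin{equation}\label{dual}
\|RF\|_X\lesssim N^\epsilon\sup_f\Big|\iint F\ov f\Big|\lesssim N^\epsilon\|F\|_{6/5},
\end{equation}
the supremum being over $f$ with spectrum in $Q_{CN}$ and $\|f\|_X\le1$.

\begin{lemma}\label{multi}
Let $f_1,\dots,f_5$ have spectrum in $Q_{CN}$ and $\|f_j\|_X\le1$. Assume $|\xi|\ge N/4$ on the spectrum of $f_1$.
\begin{itemize}
\item[i)] We have $|\iint(f_1f_2f_3)^\sharp\,\ov{f_4}|\lesssim N^{-1}$.
\item[ii)] The product of $f_1,\dots,f_5$, with any of the factors conjugated, equals $F'+F''$, where $N^{1/2}\|F'\|_1+\|F''\|_{6/5}\lesssim1$ and $|\xi|\ge N/8$ on the spectrum of $F''$.
\end{itemize}
\end{lemma}

Proof: Fix a small $\eta>0$. By a partition of unity we may assume that $f_j$ has frequencies $|\xi-Na_j|\le\eta N$, where $|a_j|\lesssim1$ and $|a_1|\ge\frac15$.

ii) If $|a_j-a_k|\ge3\eta$ for some pair, estimate its product in $L^2$ by (\ref{bil}) and the other factors in $L^6$. This gives a term of type $F'$. Otherwise the output frequency is an odd multiple of $Na_1$, up to $O(\eta N)$. Five $L^6$-estimates then give a term of type $F''$.

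i) The part of $f_j$ with $\omega\ge\eta N^2$ has $L^2$-norm $O(N^{-1})$, and its contribution is handled by three $L^6$-estimates. So assume $\omega<\eta N^2$ for all four factors. For $\ov u^3$ the integral then vanishes, since $\sum a_j^2\gg\eta$. For $u^3$ it vanishes unless
\[a_4=a_1+a_2+a_3,\qquad a_4^2=a_1^2+a_2^2+a_3^2\]
hold up to $O(\eta)$. This system has no nonzero solution with three equal entries. Let $b_1\le\dots\le b_4$ be the $a_j$ in increasing order. By compactness there is a $c>0$ such that $b_3-b_1\ge c$ and $b_4-b_2\ge c$ for all small $\eta$. Now apply the bilinear estimate to these two pairs. \qed

Let $\|F\|_{Y_N}$ be the infimum of $N^{1/2}\|F'\|_1+\|F''\|_{6/5}$ over all decompositions $F=F'+F''$ with $|\xi|\ge N/100$ on the spectrum of $F''$.

\begin{theorem}
For both nonlinearities (A), (B) and (C) hold with $\delta=\theta/4$, $\|f\|_{B_N}=N^s\|f\|_X$ and
\[\|w\|_{W_N}=N^{s+\theta}\sup\big\{\|wf_2f_3\|_{Y_N}:\ f_j\ \mbox{$N$-localized},\ \|f_j\|_{B_N}\le1\big\}.\]
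\end{theorem}

Proof: Throughout let $\|f_j\|_{B_N}\le1$. Condition (C) follows from Lemma \ref{X} i) and
\[\|wf_2f_3\|_1\le\|w\|_2\|f_2\|_2\|f_3\|_\infty\lesssim\lambda^{-1}N^{1/2-2s}\|w\|_2.\]

(A) Lemma \ref{multi} i) and (\ref{dual}) give $\|RG\|_{B_N}\lesssim N^{-\theta+\epsilon}$. This also bounds $\|D_MRG\|_{L^\infty_tH}$ for $M\sim N$. For $\|E_MRG\|_{L^\infty_tH}$ we use (\ref{ker}) and (\ref{energy}). Only $M\le8N$ occur. So (\ref{ker}) and Lemma \ref{multi} ii), applied to translates of $f_1,f_2,f_3$, give
\[\|E_MRG\|_{W_M}\lesssim N^{s+\theta-2-5s}=N^{-\theta}.\]

(B) Let $\|w\|_{W_N}\le1$. Then $F=F'+F''$ as in the definition of $Y_N$, with $N^{1/2}\|F'\|_1+\|F''\|_{6/5}\lesssim N^{-s-\theta}$. We may assume that both parts have spectrum in $Q_{CN}$. Hence
\[\|RF\|_{L^\infty_tH}\lesssim N^{1/2+s}\|F'\|_1+N^s\|RF''\|_X\lesssim N^{-\theta+\epsilon}.\]
By Bernstein's inequality, $\|\Pi_MF\|_{6/5}\lesssim(M/N)^{1/2}N^{-s-\theta}$. In the definition of $W_M$ we estimate the triple product in $L^1$, with factors in $L^{6/5}$, $L^6$ and $L^\infty$. Together with (\ref{ker}) and (\ref{dual}) this gives
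\[\|R\Pi_MF\|_{B_M}+\|RE_MF\|_{W_M}\lesssim M^{s+\epsilon}\|\Pi_MF\|_{6/5}\lesssim(M/N)^{s+1/2}N^{-\theta+\epsilon}.\]
Summation over $M\lesssim N$ completes the proof. \qed

Since $s$ can be taken arbitrarily close to $-\frac12$, Proposition \ref{red} now gives Theorem \ref{line}.

\end{document}
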